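# Diffeomorphisms as quantum statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkelstein proposed that the diffeomorphism Lie algebra is a contraction of orthogonal Lie algebras, and that kinematics, statistics and currents are aspects of one regular Lie algebra. We prove this as a case of a general theorem. Every continuous Lie bracket on the space of rapidly decreasing sequences is a limit of $\mathfrak{so}(N)$, and of any other sequence of simple Lie algebras of growing dimension. This covers all smooth vector fields on any closed manifold, with convergence in the $C^\infty$ topology. We determine exactly which sequences have this universal property. On Minkowski space, the fermion-pair algebra $\mathfrak{so}(N,N)$ contracts to diffeomorphisms, gauge currents and Bose commutation relations at once, while containing an exact Yang algebra that contracts to the Heisenberg–Poincaré algebra.

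## 1 Regular theories

Which continuum symmetries can be limits of simple, finite-dimensional ones?

Segal [1] suggested that non-simple Lie algebras in physics are limiting cases of better ones. Yang [2] had already replaced the algebra of position, momentum and Lorentz generators by a simple algebra $\mathfrak y$. Palev [3] later did the same for Bose statistics. Finkelstein [4] asked the same of general covariance, and postulated a commutative square

$$
\begin{array}{ccc}
\mathfrak y&\circ\!\!\to&\mathfrak{hp}(3,1)\\
\downarrow&&\downarrow\\
\mathfrak{so}(N)&\circ\!\!\to&\mathfrak{diff}(4).
\end{array}\tag{1}
$$

Here $\circ\!\!\to$ denotes contraction and $\mathfrak{hp}(3,1)$ is the Heisenberg–Poincaré algebra. He further proposed that one regular algebra underlies kinematics, statistics and gauge currents together. Neither the bottom arrow nor that unification was constructed.

There is reason for doubt. In a fixed finite dimension, a limit of semisimple algebras satisfies $\operatorname{tr}\operatorname{ad}x=0$, so many Lie algebras are not such limits.

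In infinite dimension, the standard examples rest on a Poisson bracket. Hoppe [5] obtained the area-preserving vector fields of the sphere from $\mathfrak{su}(N)$, and Fairlie, Fletcher and Zachos [6] found the corresponding structure constants for the torus. Hoppe and Schaller [7] showed that different bases of $\mathfrak{su}(N)$ give infinitely many non-isomorphic limits. Bordemann, Meinrenken and Schlichenmaier [9] obtained the Poisson algebra of every quantizable compact Kähler manifold as a quasi-limit in the sense of [8]. Donnelly, Freidel, Moosavian and Speranza [10] obtained the area-preserving part of the gravitational corner algebra from $\mathfrak{su}(N,N)$.

We show that no Poisson structure or invariant volume is needed (Theorem 1). We then construct the square and the unification (Theorem 3).

### 1.1 Smooth Lie algebras

All Lie algebras are real. Let $s$ be the space of sequences $x=\sum_{i\ge1}x_ie_i$ for which all the norms

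$$\|x\|_r=\sum_i i^r|x_i|,\qquad r\ge0,$$

are finite. Let $P_K$ project onto the first $K$ coordinates.

By Weyl's law, expansion in Laplace eigenfields identifies the smooth sections of a vector bundle over a closed manifold of positive dimension with $s$. The topology of $s$ is then the $C^\infty$ topology. Hermite functions do the same for Schwartz fields on $\mathbb R^n$. Thus $\mathfrak{diff}(M)$, gauge algebras, their semidirect products and the smooth Virasoro algebra are all continuous Lie brackets on $s$.

A *loss* is a real function $\sigma$ on $\{0,1,2,\dots\}$ with $\sigma(k)\ge k$. For a continuous bilinear map $\beta:s\times s\to s$ put

$$|\beta|_{k,\sigma}=\sup_{i,j}\frac{\|\beta(e_i,e_j)\|_k}{(ij)^{\sigma(k)}}.$$

This is the best constant $C$ in $\|\beta(x,y)\|_k\le C\|x\|_{\sigma(k)}\|y\|_{\sigma(k)}$. The maps for which all these numbers are finite form a metrizable space $\mathcal B_\sigma$. Every continuous bilinear map lies in some $\mathcal B_\sigma$.

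**Lemma 1.** *Let $\beta$ be continuous and $\theta>0$. If $\beta_n$ is bounded in $\mathcal B_\sigma$, and $\beta_n(e_i,e_j)\to\beta(e_i,e_j)$ in $s$ for all $i,j$, then $\beta_n\to\beta$ in $\mathcal B_{\sigma+\theta}$.*

*Proof.* The bounds pass to $\beta$. So the pairs with $ij>T$ contribute at most $C_kT^{-\theta}$ to $|\beta_n-\beta|_{k,\sigma+\theta}$. Only finitely many pairs remain. ∎

We often *transport* a bracket $\beta$ to $\Phi\beta(\Psi\,\cdot,\Psi\,\cdot)$, where $\Phi,\Psi$ are continuous linear maps with $\Psi\Phi=1$. This adds the abelian summand $\ker\Psi$ to the Lie algebra. Transport is continuous from $\mathcal B_\sigma$ to some $\mathcal B_{\sigma'}$. If $\Phi$ and $\Psi$ are bounded in each norm $\|\cdot\|_r$, one may take $\sigma'=\sigma$.

### 1.2 Contractions

Choose a basis of a $D$-dimensional Lie algebra $\mathfrak g$. Copy its structure constants onto $e_1,\dots,e_D$, and make the other $e_i$ central. Call the resulting bracket on $s$ a *frame* of $\mathfrak g$.

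Write $\mathfrak g_n\circ\!\!\to(s,\mu)$ if some frames $\mu_n$ of $\mathfrak g_n$ converge to $\mu$ in some $\mathcal B_\tau$. Then each structure constant converges. Moreover $\mu_n(x,y)\to\mu(x,y)$ in every norm, for all $x,y\in s$, uniformly on bounded sets. The same follows for iterated brackets.

Call a sequence of finite-dimensional Lie algebras *identity-free* if each nonzero Lie polynomial vanishes identically on only finitely many of its terms.

**Theorem 1.**

(a) *Let $(\mathfrak g_n)$ be identity-free, let $\mu\in\mathcal B_\sigma$ be any Lie bracket, and let $\theta>0$. There are frames $\mu_n$ of $\mathfrak g_n$ such that, for every $k$,*

$$\|\mu_n(x,y)-\mu(x,y)\|_k\le\epsilon_{n,k}\,\|x\|_{\sigma(k)+\theta}\,\|y\|_{\sigma(k)+\theta},\qquad \lim_{n\to\infty}\epsilon_{n,k}=0.$$

(b) *Every sequence of simple Lie algebras with dimensions tending to infinity is identity-free.*

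(c) *A sequence that contracts to every continuous Lie bracket on $s$ is identity-free.*

In particular, on any closed manifold the first $N(N-1)/2$ vector eigenfields carry a bracket isomorphic to $\mathfrak{so}(N)$, and these brackets converge to that of $\mathfrak{diff}(M)$.

The proof goes through nilpotent algebras. We first make the bracket nilpotent (§2), then finite-dimensional (§3), and then simple (§4).

## 2 A nilpotent unit

A nilpotent algebra has no nonzero idempotent. It can still imitate the number 1, if the error takes many multiplications to grow.

For $c\ge2$ let $B_c=t\mathbb R[t]/t^{c+1}\mathbb R[t]$, and put

$$u=c(1-t),\qquad b_m=\frac{t\,u^m}{m!}\in B_c\quad(m\ge0).$$

The elements $b_0,\dots,b_{c-1}$ form a basis.

**Lemma 2.** *We have $b_0^2=b_0-b_1/c$. For $0\le p,q<c$,*

$$b_pb_q=\sum_{l<c}\gamma_{pq}^l\,b_l,\qquad \gamma_{pq}^l=0\ \text{ for } l>p+q+1,\qquad\sum_l|\gamma_{pq}^l|\le10\cdot36^{p+q}.$$

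The point is that the bound does not depend on $c$.

*Proof.* Since $t=1-u/c$,

$$b_pb_q=\binom mp\Big(b_m-\frac{m+1}{c}\,b_{m+1}\Big),\qquad m=p+q.\tag{2}$$

For any $m\ge c$, expand $(1-t)^m$, discard the powers $t^a$ with $a\ge c$, and substitute $t=1-u/c$ in the rest. This gives

$$b_m=\frac{c^m}{m!}\sum_{a<c}\sum_{l\le a}(-1)^{a+l}\binom ma\binom al\frac{l!}{c^l}\,b_l.$$

Here $l!\le c^l$, $\;c^m/m!\le e^c\le e^m$, and $\sum_a\binom ma2^a\le3^m$. So $b_m$ is a combination of basis elements $b_l$ with $l\le m$, whose coefficients have absolute sum at most $9^m$. This is trivially true for $m<c$ as well.

By (2), the absolute sum for $b_pb_q$ is at most $2^m\big(9^m+(m+1)9^{m+1}\big)\le10\cdot36^m$. ∎

Now let $\mu\in\mathcal B_\sigma$ be a Lie bracket. The current algebra $s\otimes B_c$, with

$$\lambda(x\otimes b,\;y\otimes b')=\mu(x,y)\otimes bb',$$

is nilpotent. We fit it into $s$ so that $s\otimes b_0$ occupies the low modes.

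Fix a power of two $W$ with $W^\theta\ge36$. For $K\ge1$ take $c=2^K$, and assign positions

$$
\langle i,0\rangle=\begin{cases}i,&i\le K,\\2i-1,&i>K,\end{cases}\qquad\qquad
\langle i,l\rangle=KW^l(2i-1)\quad(1\le l<c).\tag{3}
$$

These positions are distinct. Those with $l=0$ are odd or at most $K$. The others are even and exceed $K$, and the power of two in $\langle i,l\rangle/K$ determines $l$.

Let $\Phi(e_i\otimes b_l)=e_{\langle i,l\rangle}$. Let $\Psi$ invert $\Phi$ on these coordinates and vanish on the unused ones. Put $\nu_K=\Phi\lambda(\Psi\,\cdot,\Psi\,\cdot)$.

**Lemma 3.** *$\nu_K\to\mu$ in $\mathcal B_{\sigma+2\theta}$.*

*Proof.* Put $f_0=1$ and $f_l=KW^l$ for $l\ge1$, so that $if_l\le\langle i,l\rangle\le2if_l$. Then

$$\|\nu_K(e_{\langle i,p\rangle},e_{\langle j,q\rangle})\|_k\le2^k|\mu|_{k,\sigma}\,(ij)^{\sigma(k)}\sum_l|\gamma^l_{pq}|\,f_l^k.$$

If $p=q=0$, the sum is $1+(KW)^k2^{-K}$, which is bounded in $K$.

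If $p+q\ge1$, then $f_pf_q\ge KW^{p+q}$. Hence $36^{p+q}\le(f_pf_q)^\theta$, and $f_l\le Wf_pf_q$ for every $l$ that occurs. By Lemma 2 the sum is at most $10W^k(f_pf_q)^{k+\theta}$.

Since $k\le\sigma(k)$, the brackets $\nu_K$ are bounded in $\mathcal B_{\sigma+\theta}$.

Fix $i,j$ and let $w=\mu(e_i,e_j)$. For $K\ge i,j$,

$$\|\nu_K(e_i,e_j)-w\|_k\le(2^k+1)\|(1-P_K)w\|_k+2^{-K}(2KW)^k\|w\|_k\longrightarrow0.$$

Lemma 1 finishes the proof. ∎

## 3 Finite modes

Discarding high modes usually destroys the Jacobi identity. In a nilpotent algebra we can keep the discarded tails as extra basis vectors, because the process stops after $c$ stages.

Fix $c$ and write $s\otimes B_c=\bigoplus_{a=1}^c s\,t^a$. Norm it by the sum of the norms of the coefficients. Define $\mathcal B_\sigma$ as before, with $e_it^a$ counted as having index $i$.

**Lemma 4.** *The bracket $\lambda$ is a limit in $\mathcal B_{\sigma+\theta}$ of Lie brackets that are graded by the power of $t$ and have finitely many nonzero structure constants.*

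*Proof.* Fix integers $k_0\ge0$ and $J\ge1$, and $\epsilon>0$. Let $\rho=\max_{k\le k_0}\sigma(k)$. For $a=1,\dots,c$ in turn we construct a finite-dimensional subspace $E_a\subset s$ and a surjection $\phi_a:s\to E_a$ that depends on finitely many coordinates.

Let $S_a$ be the finite set of vectors $\mu(\phi_{a'}e_i,\phi_{a''}e_j)$ with $a'+a''=a$. It is empty for $a=1$. For a cutoff $J_a\ge J$, to be chosen, put

$$T_a=\operatorname{span}\,(1-P_{J_a})S_a,\qquad E_a=P_{J_a}s\oplus T_a,\qquad m_a=\dim T_a\le|S_a|.$$

By Auerbach's lemma, $(T_a,\|\cdot\|_\rho)$ has a basis $v_1,\dots,v_{m_a}$ of unit vectors whose coordinate functionals have norm 1. Define

$$\phi_ae_i=\begin{cases}e_i,&i\le J_a,\\ v_{i-J_a},&J_a<i\le J_a+m_a,\\0,&i>J_a+m_a.\end{cases}$$

Let $\psi_a:E_a\to P_{J_a+m_a}s$ be the inverse of $\phi_a$ on those coordinates. For $w\in S_a$,

$$\|\psi_aw-w\|_{k_0}\le\Big(|S_a|\,(J_a+|S_a|)^{k_0}+1\Big)\,\|(1-P_{J_a})w\|_\rho.$$

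The set $S_a$ does not depend on $J_a$, and the last factor decays faster than any power of $J_a$. Choose $J_a$ so that the right side is at most $\epsilon$ for all $w\in S_a$.

By construction $\bigoplus_aE_at^a$ is a subalgebra. Therefore

$$\lambda'(xt^a,yt^b)=\psi_{a+b}\,\mu(\phi_ax,\phi_by)\,t^{a+b},$$

read as zero for $a+b>c$, is a graded Lie bracket with finitely many nonzero structure constants.

Let $k\le k_0$. We have $\|\phi_ae_i\|_{\sigma(k)}\le i^{\sigma(k)}$ for all $i$, and $\phi_ae_i=e_i$ for $i\le J$. So $\mu(\phi_ae_i,\phi_be_j)-\mu(e_i,e_j)$ vanishes unless $ij>J$, and its $k$-norm is at most $2|\mu|_{k,\sigma}(ij)^{\sigma(k)}$. Hence

$$|\lambda'-\lambda|_{k,\sigma+\theta}\le\epsilon+2|\mu|_{k,\sigma}J^{-\theta}.$$

Since $k_0$, $J$ and $\epsilon$ were arbitrary, the lemma follows. ∎

For fixed $K$, the maps $\Phi,\Psi$ of §2 are bounded in each norm. Indeed $\langle i,l\rangle$ is comparable to $i$, and the bases $(t^a)$ and $(b_l)$ differ by a fixed finite matrix. So the transports of the brackets $\lambda'$ converge to $\nu_K$ in $\mathcal B_{\sigma+\theta}$.

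Each transport involves only finitely many coordinates. It is a frame of a positively graded algebra, once we give the unused coordinates degree 1. Combining this with Lemma 3, and renaming $\theta$, gives the following.

**Proposition 1.** *For every $\theta>0$, each Lie bracket in $\mathcal B_\sigma$ is a limit in $\mathcal B_{\sigma+\theta}$ of frames of finite-dimensional, positively graded, and hence nilpotent, Lie algebras.*

## 4 Simplicity

In finite dimension, $\mathfrak g$ *degenerates* to $\mathfrak g'$ if its structure constants, in some sequence of bases, converge to those of $\mathfrak g'$. This relation is transitive; see [11].

**Lemma 5.** *Let $\mathfrak e$ be finite-dimensional and nilpotent, and let $(\mathfrak g_n)$ be identity-free. For all large $n$, $\mathfrak g_n$ degenerates to the direct sum of $\mathfrak e$ and an abelian algebra.*

*Proof.* Let $\mathfrak e$ have $r$ generators and class at most $c$. Let $w_1,\dots,w_m$ be a basis of the Lie polynomials of degree at most $c$ in $r$ variables. With new variables $y_0,\dots,y_m$, form

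$$F=\sum_{\pi\in S_m}\operatorname{sgn}(\pi)\,\operatorname{ad}w_{\pi(1)}\operatorname{ad}y_1\cdots\operatorname{ad}w_{\pi(m)}\operatorname{ad}y_m\,(y_0).$$

Expand $F$ in the free associative algebra. The words ending in $y_0$ add up to

$$\sum_\pi\operatorname{sgn}(\pi)\,w_{\pi(1)}y_1\cdots w_{\pi(m)}y_my_0.$$

This is nonzero, because the $y_j$ separate the factors and the $w_j$ are independent. So for large $n$, $F$ does not vanish identically on $\mathfrak g_n$. Since $F$ is alternating in the $w_j$, there are $r$ elements of $\mathfrak g_n$ at which $w_1,\dots,w_m$ take independent values.

For $a\le c$ let $V_a$ consist of the values at these elements of the homogeneous Lie polynomials of degree $a$. The sum of these spaces is direct. Let $V_{c+1}$ be a complement to it.

Multiply a basis of $V_a$ by $\delta^a$. A structure constant from $V_a\times V_b$ to $V_d$ acquires the factor $\delta^{a+b-d}$, and it is nonzero only if $d\le a+b$. As $\delta\to0$ we obtain a graded nilpotent algebra $\mathfrak m$. Its quotient by $V_{c+1}$ is free nilpotent of class $c$ on $r$ generators. So $\mathfrak m$ maps onto $\mathfrak e$.

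If the kernel is nonzero, it contains a central element $z\ne0$, as does every nonzero ideal of a nilpotent algebra. Take $z/\delta$ as a basis vector and let $\delta\to0$. This degenerates $\mathfrak m$ to $(\mathfrak m/\mathbb Rz)\oplus\mathbb R$. Repeat on the first summand until the kernel is exhausted. ∎

*Proof of Theorem 1.* (a) Let $\nu$ be a nilpotent frame from Proposition 1. By Lemma 5, for each large $n$ it is a limit of frames of $\mathfrak g_n$. For fixed $n$ this limit concerns finitely many structure constants, so it holds in $\mathcal B_{\sigma+\theta}$. Since $\nu$ may be taken arbitrarily near $\mu$, the distance from $\mu$ to the set of frames of $\mathfrak g_n$ tends to zero.

(b) Let $F$ be a nonzero Lie polynomial. Let its variables act by left multiplication on the free associative algebra modulo words longer than $\deg F$. These matrices are nilpotent, hence traceless, and $F$ sends the word 1 to $F\ne0$. So $F$ is not an identity of $\mathfrak{sl}(m)$ for large $m$.

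An identity of a real Lie algebra also holds in its complexification. By the classification, the complexifications of simple algebras with dimensions tending to infinity contain $\mathfrak{sl}(m,\mathbb C)$ with $m\to\infty$. So $F$ vanishes on only finitely many of them.

(c) Suppose $F\ne0$ vanishes on infinitely many $\mathfrak g_n$. With a new variable $y$, the nonzero polynomial $[F,y]$ vanishes on all their frames, and so on every contraction of the sequence. But the rapidly decreasing infinite matrices form a Lie algebra on a copy of $s$. It contains every $\mathfrak{sl}(m)$, and so satisfies no identity. ∎

## 5 Exact subalgebras

The square (1) asks for more than Theorem 1. The Yang algebra must be an exact subalgebra at each finite stage. We arrange this by keeping exact a whole matrix algebra, inside which the Yang contraction can take place.

**Theorem 2.** *Let $L_0$ be a Lie algebra on $s$ with continuous bracket. Let $\mathfrak h\subset\mathfrak{gl}(d,\mathbb R)$ be a subalgebra whose simply connected group $H$ acts smoothly on $L_0$ by automorphisms. Identify $L=\mathfrak h\ltimes L_0$ with $s$ by listing a basis of $\mathfrak h$ first.*

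*Then there are frames giving $\mathfrak{so}(N,N)\circ\!\!\to L$ and, for all large $N$, injective homomorphisms*

$$R_N:\mathfrak{gl}(d,\mathbb R)\to\mathfrak{so}(N,N)$$

*whose restriction to $\mathfrak h$ is, in these frames, the inclusion $\mathfrak h\subset L$.*

*Proof.* Let $\mu$ be the bracket of $L$. On a space containing $\mathfrak h$, call a bracket *marked* if it has the form $\iota[\pi x,\pi y]$, where:

- $[\,,]$ is the bracket of a finite-dimensional Lie algebra $\mathfrak a\supset\mathfrak{gl}(d)$;
- $\iota$ and $\pi$ are continuous linear maps from and to $\mathfrak a$, with $\pi\iota=1$;
- $\iota$ is the identity on $\mathfrak h$.

We approximate $\mu$ by marked brackets, and then make these into frames of $\mathfrak{so}(N,N)$.

*Step 1. Let $\mathfrak h$ act on an auxiliary variable.* Choose a linear complement $\mathfrak q$ of $\mathfrak h$ in $\mathfrak{gl}(d)$. Near the identity a matrix factors uniquely and smoothly as

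$$g=\exp(q)\,h(g),$$

with $q\in\mathfrak q$ small and $h(g)$ near the identity of $H$. Let $Q$ be a small closed cube of matrices centered at the identity.

The algebra $\mathfrak{gl}(d)$ acts on functions on $Q$ by the left-invariant vector fields $g\mapsto g\xi$. Form

$$\widehat L=\mathfrak{gl}(d)\ltimes C^\infty(Q,L_0),$$

with the pointwise bracket on the second factor. Call its bracket $\widehat\mu$.

For $x\in L_0$ put $\widehat x(g)=h(g)x$. For $\xi\in\mathfrak h$ and small $t$ we have $h(g\exp t\xi)=h(g)\exp t\xi$, so $\xi\widehat x=\widehat{\xi x}$. Therefore $A(\xi,x)=(\xi,\widehat x)$ is a continuous homomorphism $L\to\widehat L$. It has the continuous linear left inverse $B(\xi,f)=(\operatorname{pr}_{\mathfrak h}\xi,\,f(1))$.

*Step 2. Approximate $\widehat L$.* Expand functions on $Q$ in products $T_\alpha$ of Chebyshev polynomials, of total degree $|\alpha|$. Give $T_\alpha\otimes e_i$ the weight $(1+|\alpha|)i$, and give a basis of $\mathfrak{gl}(d)$ the weight 1.

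The $\ell^1$ norms formed with powers of these weights define the topology of $\widehat L$. Listing the basis by increasing weight identifies $\widehat L$ with $s$, since position and weight are each bounded by a polynomial in the other. Within this step we use weights in place of positions. Lemma 1 is unaffected.

The product $T_\alpha T_{\alpha'}$ is a convex combination of Chebyshev products of degree at most $|\alpha|+|\alpha'|$. So extending a bilinear map pointwise from $L_0$ to $C^\infty(Q,L_0)$ does not increase any norm $|\cdot|_{k,\tau}$.

Replace the bracket of $L_0$ by a graded frame $\nu$ from Proposition 1, keeping the action of $\mathfrak{gl}(d)$. The resulting Lie brackets $\widehat\nu$ then converge to $\widehat\mu$ in one fixed $\mathcal B_\tau$.

Fix $\nu$. It is a frame of a graded algebra $\mathfrak e=\mathfrak e_1\oplus\dots\oplus\mathfrak e_c$, of dimension $D$ say. Let $\mathrm{Pol}_m$ denote the polynomials on $Q$ of degree at most $m$. The linear vector fields $g\mapsto g\xi$ preserve this space. Hence

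$$\mathfrak a_m=\mathfrak{gl}(d)\ltimes\Big(\bigoplus_{a=1}^c\mathrm{Pol}_{am}\otimes\mathfrak e_a\ \oplus\ \mathrm{Pol}_m\otimes\operatorname{span}(e_{D+1},\dots,e_{D+m})\Big)$$

is a finite-dimensional subalgebra for $\widehat\nu$.

Truncating Chebyshev series gives projections $\pi_m$ onto $\mathfrak a_m$. They are bounded in each norm uniformly in $m$, and they fix any given basis vector once $m$ is large. By Lemma 1 the marked brackets $\widehat\nu(\pi_m\cdot,\pi_m\cdot)$ converge to $\widehat\nu$ in $\mathcal B_{\tau+1}$. So $\widehat\mu$ is a limit of marked brackets, with a fixed loss.

*Step 3. Move the auxiliary modes upward.* Regard both $L$ and $\widehat L$ as copies of $s$. With the notation (3), let

$$Ue_i=e_{\langle i,0\rangle},\qquad Ve_i=e_{2Ki}.$$

Their ranges use disjoint coordinates. Let $U',V'$ be their left inverses that vanish on all other coordinates. Put

$$\Phi_K=UB+V(1-AB),\qquad\Psi_K=AU'+V'.$$

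Then $\Psi_K\Phi_K=1$ and $\Phi_KA=U$. The transported bracket $\beta_K=\Phi_K\widehat\mu(\Psi_K\cdot,\Psi_K\cdot)$ therefore satisfies

$$\beta_K(Ue_i,Ue_j)=U\mu(e_i,e_j).\tag{4}$$

We have $\|Ux\|_r\le2^r\|x\|_r$ and $\|Vx\|_r=(2K)^r\|x\|_r$. If one or both arguments in (4) are replaced by $Ve_i$ or $Ve_j$, the value has $k$-norm at most $C_kK^k(ij)^{\tau'(k)}$. The constants and the loss $\tau'$ depend only on $A$, $B$ and $\widehat\mu$. In this case the product of the two positions is at least $Kij$, which absorbs the factor $K^k$.

Enlarge $\tau'$ so that $\mu\in\mathcal B_{\tau'}$. Then $\beta_K$ is bounded in $\mathcal B_{\tau'}$. By (4) and Lemma 1, $\beta_K\to\mu$ in $\mathcal B_{\tau'+1}$.

For fixed $K$, transport the marked brackets of Step 2 by $\Phi_K,\Psi_K$. They converge to $\beta_K$. The loss is independent of $K$, because $U,V,U',V'$ are bounded in each norm. They stay marked when $K\ge\dim\mathfrak h$, because then $\Phi_KA\xi=U\xi=\xi$ for $\xi\in\mathfrak h$.

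So $\mu$ is a limit of marked brackets in one space $\mathcal B_\sigma$.

*Step 4. Pass to frames.* Let $\iota[\pi\cdot,\pi\cdot]\in\mathcal B_\sigma$ be marked. Since $\pi P_D\iota\to1$ on $\mathfrak a$, for large $D$ we may set

$$\pi_D=\pi P_D,\qquad\iota_D=P_D\iota\,(\pi P_D\iota)^{-1}.$$

Then $\pi_D\iota_D=1$, and $\iota_D$ is the identity on $\mathfrak h$. Also $\|(\iota_D-\iota)v\|_k\le o(1)\|\iota v\|_k$ uniformly in $v\in\mathfrak a$, because $\mathfrak a$ is finite-dimensional.

So the brackets $\iota_D[\pi_D\cdot,\pi_D\cdot]$ are bounded in $\mathcal B_\sigma$, and by Lemma 1 they converge to the given one in $\mathcal B_{\sigma+1}$. Each is a marked frame of a $D$-dimensional algebra $\mathfrak a'$, the sum of $\mathfrak a$ and an abelian algebra.

*Step 5. Pass to $\mathfrak{so}(N,N)$.* By Ado's theorem, $\mathfrak a'\subset\mathfrak{gl}(m)\subset\mathfrak{so}(m,m)$ for some $m$. For $N>m$, the $\mathfrak a'$-module $\mathfrak{so}(N,N)/\mathfrak a'$ is the sum of $\mathfrak{so}(m,m)/\mathfrak a'$, of $2(N-m)$ copies of $\mathbb R^{2m}$, and of a trivial module.

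The Inönü–Wigner contraction [12] keeps the basis of $\mathfrak a'$ fixed and degenerates $\mathfrak{so}(N,N)$ to the semidirect product of $\mathfrak a'$ with this module, taken abelian. Frame that product by listing $\mathfrak a'$ first, the trivial module next, and the remaining $O(N)$ vectors last.

Put $D_N=\dim\mathfrak{so}(N,N)=N(2N-1)$. For large $N$ the last vectors have positions in $[D_N/2,D_N]$. The frame differs from that of $\mathfrak a'$ only on pairs involving one of them. There the difference has $k$-norm at most $CD_N^k$, with $C$ independent of $N$. So its norm $|\cdot|_{k,\sigma+1}$ is $O(D_N^{-1})$.

Hence the distance in $\mathcal B_{\sigma+1}$ from $\mu$ to the marked frames of $\mathfrak{so}(N,N)$ tends to zero. Take for $R_N$ the inclusion $\mathfrak{gl}(d)\subset\mathfrak a'\subset\mathfrak{so}(N,N)$. ∎

## 6 Yang space-times

The Yang contraction takes place inside $\mathfrak{gl}(6,\mathbb R)$.

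Give $\mathbb R^6$ the basis $f_1,\dots,f_6$ and the metric $\eta\oplus(\kappa/\epsilon)\oplus(\kappa'\epsilon)$. Here $\eta$ is the Minkowski metric, $\kappa,\kappa'=\pm1$, and $\epsilon>0$. For $a,b\le4$ define

$$
\begin{aligned}
x_a&:\ f_5\mapsto f_a,&f_b&\mapsto-\kappa\epsilon\,\eta_{ab}f_5,&f_6&\mapsto0,\\
p_a&:\ f_5\mapsto0,&f_b&\mapsto\eta_{ab}f_6,&f_6&\mapsto-\kappa'\epsilon f_a,\\
z&:\ f_5\mapsto f_6,&f_b&\mapsto0,&f_6&\mapsto-\kappa\kappa'\epsilon^2f_5.
\end{aligned}\tag{5}
$$

These matrices are skew for the metric. With the six Lorentz generators they form a basis of the Yang algebra $\mathfrak y$. According to the signs, this is $\mathfrak{so}(5,1)$, $\mathfrak{so}(4,2)$ or $\mathfrak{so}(3,3)$.

At $\epsilon=0$ the fifteen matrices remain independent. They span $\mathfrak{hp}(3,1)$, with $z$ central and $[p_a,x_b]=\eta_{ab}z$.

The right-hand arrow of (1) needs some care.

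**Proposition 2.** *Every homomorphism from $\mathfrak{hp}(3,1)$ to the vector fields of a four-manifold annihilates $z$.*

*Proof.* Suppose the field of $z$ is nonzero at some point. In the nine-dimensional span of $x_a,p_a,z$, the elements whose fields vanish at that point form a subalgebra $S$, with $\dim S\ge5$ and $z\notin S$. Then $[S,S]\subset S\cap\mathbb Rz=0$. So $S$ projects injectively to an isotropic subspace of an eight-dimensional symplectic space. Such a subspace has dimension at most four. ∎

Diffeomorphisms alone therefore cannot carry the canonical commutator. A faithful square needs a larger corner, and phase transformations supply it.

## 7 Palev statistics

Let $\mathfrak k\subset\mathfrak u(r)$ be a gauge Lie algebra containing the scalar $i$. Let $\mathcal S$ be the space of Schwartz functions $\mathbb R^4\to\mathbb C^r$.

Infinitesimal diffeomorphisms and gauge currents act on $\mathcal S$ by the skew operators

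$$X^a\partial_a+\tfrac12\,(\partial_aX^a)+J,$$

where $X$ is a Schwartz vector field and $J$ is a $\mathfrak k$-valued Schwartz function. These operators form a Lie algebra $\mathcal D$.

The Bose commutation relations define the Lie algebra $\mathcal H=\mathcal S\oplus\mathbb R$, in which $\mathbb R$ is central and

$$[\varphi,\chi]=\operatorname{Im}\int\overline\varphi\cdot\chi.$$

Skew operators preserve this form, so $\mathcal D$ acts on $\mathcal H$ by derivations. The space $L_0=\mathcal D\ltimes\mathcal H$ is a copy of $s$.

Kinematics acts on $\mathcal S$ by Lorentz transformations and by $p_a=\partial_a$, $x_a=i\eta_{ab}y^b$, $z=i$, where $y$ is the space-time coordinate. Its group acts by Poincaré transformations and by phases affine in $y$. Conjugation by such a phase adds a Schwartz current to $X$, so it preserves $\mathcal D$. The group thus acts smoothly on $L_0$ by automorphisms. Put

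$$\mathcal L=\mathfrak{hp}(3,1)\ltimes(\mathcal D\ltimes\mathcal H).$$

This one algebra contains kinematics, diffeomorphisms, currents and Bose statistics, with their mutual brackets.

On the regular side, take $N$ fermion modes, that is, $N$ qubits. The real span of the commutators of their $2N$ creation and annihilation operators is $\mathfrak{so}(N,N)$. This is the Palev algebra of fermion pairs used in [4].

**Theorem 3.** *For each of the three Yang algebras there is a commutative square*

$$
\begin{array}{ccc}
\mathfrak y&\circ\!\!\to&\mathfrak{hp}(3,1)\\
\downarrow&&\downarrow\\
\mathfrak{so}(N,N)&\circ\!\!\to&\mathcal L
\end{array}
$$

*whose vertical arrows are injective homomorphisms for all large $N$. Commutativity means that, for some $\epsilon_N\to0$, the images of the fifteen Yang generators converge in $\mathcal L$ to the corresponding generators of $\mathfrak{hp}(3,1)$.*

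*There is also such a square with $\mathcal L$ replaced by the algebra of Poincaré vector fields plus Schwartz vector fields. Its left arrow is injective, and its right arrow annihilates $x_a$ and $z$.*

*Proof.* Apply Theorem 2 with $d=6$ and $\mathfrak h=\mathfrak{hp}(3,1)$. Let $Y(\epsilon)$ be any of the fifteen matrices of §6. Since $R_N$ is linear, we can choose $0<\epsilon_N\le1/N$ so that, in the frame of Theorem 2,

$$\|R_NY(\epsilon_N)-R_NY(0)\|_N\le1/N$$

for all fifteen. The restriction of $R_N$ to the span of the $Y(\epsilon_N)$ is an exact embedding of $\mathfrak y$. By Theorem 2, $R_NY(0)$ is the generator $Y(0)$ of $\mathcal L$. This gives the first square.

For the second, rewrite (5) in the basis in which $f_5$ is replaced by $\sqrt\epsilon f_5$. The structure constants do not change. Now the matrices $x_a$ and $z$ tend to zero, and the other ten tend to a basis of the Poincaré algebra. Apply the same argument with that algebra as $\mathfrak h$ and the Schwartz vector fields as $L_0$. ∎

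The second square realizes (1), with neutral signature and asymptotically Poincaré diffeomorphisms. The first gives the unification proposed in [4].

## 8 What does simplicity select?

Our errors are measured in the smoothness norms of the fields. In [9] they are measured in rescaled operator norms, which are invariant under the compact group. For the full diffeomorphism algebra, no invariant norm can serve.

**Proposition 3.** *Let $M$ be a closed manifold of positive dimension, and let $\mathfrak g_n$ be compact Lie algebras with Ad-invariant norms $|\cdot|_n$. Suppose linear maps $q_n:\mathfrak{diff}(M)\to\mathfrak g_n$ satisfy*

$$\big|[q_nX,q_nY]-q_n[X,Y]\big|_n\to0\qquad\text{for all }X,Y.$$

*Then $|q_nY|_n\to0$ for some $Y\ne0$.*

*Proof.* In $M$ take an open tube, the product of a circle with angle $\vartheta$ and a ball. Let

$$X=\chi\sin\vartheta\,\partial_\vartheta,\qquad Y=\psi\,(1-\cos\vartheta)\,\partial_\vartheta,$$

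where $\chi$ and $\psi\ne0$ are compactly supported smooth functions on the ball, and $\chi=1$ on the support of $\psi$. Then $[X,Y]=Y$.

For $v,w\in\mathfrak g_n$ we have

$$v=\int_0^\infty e^{-t}e^{t\operatorname{ad}w}\,(v-[w,v])\,dt,$$

so $|v|_n\le|v-[w,v]|_n$. Take $v=q_nY$ and $w=q_nX$. ∎

Our theorems concern Lie algebras. They give no rate in terms of $N$, and they do not assert that unitary representations or dynamics converge. The frames depend on the desired limit.

Within that scope, Finkelstein's regularization always exists. For the same reason, its existence cannot favor one continuum theory over another: the same sequence $\mathfrak{so}(N)$ contracts to every continuous Lie bracket on $s$. A regular theory must draw its predictions from further structure, such as its frame, its representation or its dynamics.

## 9 Acknowledgments and references

The square (1), and the idea of founding it on fermion pairs, are Finkelstein's. That the limit of $\mathfrak{su}(N)$ depends on the basis is due to Hoppe and Schaller. Fialowski and Schlichenmaier [13] showed that a formally rigid algebra of vector fields can be a limit of non-isomorphic ones. The alternating polynomial in Lemma 5 is the Capelli device from the theory of polynomial identities, and the rescalings there are standard degenerations. The orbit-map embedding in §5 is the usual one for induced representations.

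[1] I. E. Segal, A class of operator algebras which are determined by groups, Duke Math. J. 18 (1951) 221–265.

[2] C. N. Yang, On quantized space-time, Phys. Rev. 72 (1947) 874.

[3] T. D. Palev, Lie algebraical aspects of the quantum statistics. Unitary quantization (A-quantization), JINR preprint E17-10550 (1977).

[4] D. R. Finkelstein, Nature as quantum computer, arXiv:1201.1599.

[5] J. Hoppe, Quantum theory of a massless relativistic surface and a two-dimensional bound state problem, Ph.D. thesis, MIT (1982).

[6] D. B. Fairlie, P. Fletcher and C. K. Zachos, Trigonometric structure constants for new infinite-dimensional algebras, Phys. Lett. B 218 (1989) 203–206.

[7] J. Hoppe and P. Schaller, Infinitely many versions of SU(∞), Phys. Lett. B 237 (1990) 407–410.

[8] M. Bordemann, J. Hoppe, P. Schaller and M. Schlichenmaier, gl(∞) and geometric quantization, Commun. Math. Phys. 138 (1991) 209–244.

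[9] M. Bordemann, E. Meinrenken and M. Schlichenmaier, Toeplitz quantization of Kähler manifolds and gl(N), N→∞ limits, Commun. Math. Phys. 165 (1994) 281–296.

[10] W. Donnelly, L. Freidel, S. F. Moosavian and A. J. Speranza, Matrix quantization of gravitational edge modes, arXiv:2212.09120.

[11] D. Burde, Contractions of Lie algebras and algebraic groups, arXiv:math/0703701.

[12] E. Inönü and E. P. Wigner, On the contraction of groups and their representations, Proc. Natl. Acad. Sci. USA 39 (1953) 510–524.

[13] A. Fialowski and M. Schlichenmaier, Global deformations of the Witt algebra of Krichever–Novikov type, arXiv:math/0206114.
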